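# A short proof of the adiabatic theorem for quantum resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the adiabatic theorem of Abou Salem and Fröhlich for resonances that emerge from embedded eigenvalues. We take the adiabatic limit first, and regard the error that survives as a function of the rescaled time. This function is absolutely continuous. Its derivative vanishes almost everywhere, because the range of a selfadjoint operator is dense in the orthogonal complement of its kernel. The argument uses no resolvents, no spectral measures and no derivative of the Hamiltonian. We also derive the two companion theorems, on shape resonances and on dilatation-analytic Hamiltonians, from one Duhamel formula.

## 1 Introduction

An excited atom that is weakly coupled to a radiation field decays slowly. If its parameters are changed slowly too, but well within its lifetime, it should follow the instantaneous excited state. Abou Salem and Fröhlich [ASF] made this precise for three classes of resonances. Their most general result, Theorem 4.1 of [ASF], assumes neither a spectral gap nor analyticity. It is the main subject of this paper.

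Adiabatic theorems without a gap go back to Avron and Elgart [AE] and to Bornemann [Bo], who used weak convergence. The shortest proof we know is Teufel's simplification [Te] of [AE], which [ASF] follows. Elgart and Hagedorn [EH] treat nearly spectral projections by the Helffer–Sjöstrand calculus, and [AFGG] treats contracting evolutions. The commutator proofs share one plan:

1. Construct a regularized family $X_\epsilon(s)$ that approximately solves $[H,X]=[\dot P,P]$ for all times $s$.
2. Show that it is differentiable, and bound $X_\epsilon$ and $\dot X_\epsilon$. This takes a derivative of $H$, and either a second derivative of $P$ or a mollification.
3. Show that the remainder tends to zero with $\epsilon$, uniformly or in the mean over $s$.
4. Choose $\epsilon$ and the adiabatic time scale accordingly.

In Section 2 we dispense with the family $X_\epsilon(s)$. We use an arbitrary *constant* operator $X$, pass to the limit, and differentiate the resulting inequality. The operator $X$ is chosen last, at a single instant, when its size and its dependence on that instant no longer matter.

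Several ingredients are borrowed. The adiabatic evolution and the integration by parts come from [Ka, ASY, AE]; our identity (7) is that of [AE] with $\dot X=0$. The rank-two form of $X$ is as in [AE, Te]. The splitting into kernel and closure of the range is familiar from the mean ergodic theorem and underlies the gapless theorem of [AFGG]. Freezing coefficients is customary in averaging, and Fishman and Soffer [FS] use it to derive a gapless theorem from a uniform ergodic theorem. We have not found elsewhere the step that replaces the four above, namely differentiating the limiting error.

Section 3 is a supplement on the other two classes of resonances in [ASF], where a gap is available. It uses the standard first-order adiabatic expansion (see, e.g., [AFGG]), under regularity assumptions that [ASF] partly leaves implicit and that we list. No result of [ASF] is used in our proofs.

## 2 Adiabatic evolution of embedded resonances

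In this section we prove Theorem 4.1 of [ASF]. Let
$$H_g(s)=H_0(s)+gV(s),\qquad s\in[0,1],\quad 0\le g\le g_0\le1,$$
be selfadjoint on a common dense domain $\mathcal D$. We assume the following.

- **(E1)** For $v\in\mathcal D$, the vectors $H_0(s)v$ and $V(s)v$ are continuous in $s$. The unitary propagator $U(s)$ exists: $U(0)=1$, and $U(s)v\in\mathcal D$ is a $C^1$ solution of $\partial_sU(s)v=-i\tau H_g(s)U(s)v$.
- **(E2)** $P(s)$ is a rank-one orthogonal projection with $H_0(s)P(s)=\lambda(s)P(s)$, and $\lambda(s)$ is simple for almost every $s$. Moreover, $P(s)=P(0)+\int_0^s\dot P$, with $\dot P$ Bochner integrable in norm.
- **(E3)** $\kappa:=\sup_s\|V(s)P(s)\|<\infty$.

These are weaker than the assumptions used in [ASF]; see Remark (1) below.

Put $K=[\dot P,P]$. Differentiating $P^2=P$ gives $P\dot PP=0$ and $[K,P]=\dot P$. The adiabatic propagator, generated by $H_g+\frac i\tau K$, is $U_a=UW$, where
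$$\dot W=U^*KU\,W=U^*KU_a,\qquad W(0)=1.\tag{1}$$
The Dyson series solves (1), and $W$ is unitary because $K^*=-K$. We write
$$e(\tau,g):=\sup_s\|U(s)-U_a(s)\|=\sup_s\|W(s)-1\|.$$

**Theorem 2.1 (Embedded resonances).** *Assume (E1)–(E3). Then*
$$\|U_a(s)P(0)U_a(s)^*-P(s)\|\le2\kappa g\tau,\tag{2}$$
$$e(\tau,g)\to0\quad\text{as }(\tau,g)\to(\infty,0).\tag{3}$$
*There is a positive function $C$, with $C(x)\to0$ as $x\to0$, such that*
$$e(\tau,g)\le2g\tau^{1/4}+C(\tau^{-1/4}),\tag{4}$$
*and, for $\tau=g^{-2/3}$,*
$$\sup_s\|U(s)P(0)U(s)^*-P(s)\|\le2\kappa g^{1/3}+C(g^{1/6}).\tag{5}$$

*Proof.* We begin with the main claim, (3). Define
$$\delta(s):=\limsup_{(\tau,g)\to(\infty,0)}\ \sup_{r\le s}\|W(r)-1\|.$$
Then $\delta(0)=0$, and we must show that $\delta(1)=0$.

Let $X$ be any finite sum of operators $|v\rangle\langle w|$ with fixed $v,w\in\mathcal D$. By (E1), the commutators $[H_0(s),X]$ and $[V(s),X]$ are bounded and norm continuous. The adjoint Schrödinger equation reads
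$$\partial_sU^*v=i\tau U^*H_gv,\qquad v\in\mathcal D.\tag{6}$$
Together with (1), it gives
$$\partial_s\Big(W+\frac i\tau U^*XU_a\Big)=U^*\Big(K-[H_0,X]-g[V,X]+\frac i\tau XK\Big)U_a.\tag{7}$$
Integrate from $s$ to any point of $[s,s']$. Since $X$ is fixed, the terms with a factor $g$ or $1/\tau$ tend to zero, uniformly in that point. Hence
$$0\le\delta(s')-\delta(s)\le\int_s^{s'}\|K(r)-[H_0(r),X]\|\,dr\qquad\text{for all }s\le s'\text{ and all }X.\tag{8}$$

Taking $X=0$ shows that $\delta$ is absolutely continuous. At almost every $s$, therefore, $\delta'(s)$ exists, $\lambda(s)$ is simple, and $h^{-1}\int_s^{s+h}\|K(r)-K(s)\|\,dr\to0$ by Lebesgue's differentiation theorem. Fix such an $s$. Dividing (8) by $s'-s$ and letting $s'\downarrow s$, we get
$$0\le\delta'(s)\le\|K(s)-[H_0(s),X]\|\qquad\text{for all }X.$$

Write $P(s)=|\phi\rangle\langle\phi|$ and $\eta=\dot P(s)\phi$. For $\chi\in\mathcal D$, take $X=|\chi\rangle\langle\phi|+|\phi\rangle\langle\chi|$ and put $\zeta=(H_0(s)-\lambda(s))\chi$. Then
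$$K(s)=|\eta\rangle\langle\phi|-|\phi\rangle\langle\eta|,\qquad[H_0(s),X]=|\zeta\rangle\langle\phi|-|\phi\rangle\langle\zeta|,\tag{9}$$
so $\delta'(s)\le2\|\eta-\zeta\|$. The vectors $\zeta$ are dense in $\operatorname{Ker}(H_0(s)-\lambda(s))^\perp=\phi^\perp$. This space contains $\eta$, because $P\dot PP=0$. Thus $\delta'=0$ almost everywhere, which proves (3).

Claim (2) is the usual intertwining computation. The operator $[V,P]:=VP-(VP)^*$ has norm at most $2\kappa$, and $H_0$ commutes with $P$. Hence
$$\partial_s(U^*PU)=U^*(\dot P+i\tau g[V,P])U$$
between vectors of $\mathcal D$. In integrated form this extends to all vectors. Conjugating with $W$ and using $[K,P]=\dot P$, we obtain, weakly,
$$\partial_s(U_a^*PU_a)=i\tau g\,U_a^*[V,P]U_a.$$
Integration gives (2).

Finally, set
$$C(x):=x+2\sup\{e(\tau,g):\tau\ge x^{-4},\ 0\le g\le\min(x,g_0)\},$$
which tends to zero with $x$ by (3). If $g\le\tau^{-1/4}$, then (4) holds by definition. Otherwise it holds because $e\le2$. The left side of (5) is at most $2\kappa g\tau+2e(\tau,g)$, and $2e(g^{-2/3},g)\le C(g^{1/6})$. $\Box$

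*Remarks.*

(1) **The assumptions of [ASF].** Their (D1) supplies the propagator and implies the continuity in (E1); see the Appendix. Our (E3) is the relation $H_gP=\lambda P+O(g)$ in their (D3). The Golden Rule and (D4) are not needed.

Their (D2) asks for a continuous $P$ that is twice differentiable almost everywhere. Their proof takes the derivatives to be bounded and integrates them, which is more than (E2) requires. Some such reading is unavoidable. Integrability of $\dot P$ is what gives (1) its meaning. Granted this, (2) at $g=0$ and (6) make $\langle v,P(s)w\rangle$ absolutely continuous for $v,w\in\mathcal D$. So the integral formula in (E2) is necessary for the conclusion.

(2) **The conclusions of [ASF].** The three claims of their Theorem 4.1 are (2), (4) and (5). Their version of (4) has a further term $A\tau^{-1/2}$, and their function $C$ is likewise unspecified. Taking $\tau$ merely comparable to $g^{-2/3}$ changes only the constant and the function $C$ in (5).

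Their version of (5) is printed without the factor $U(s)^*$. This factor has to be restored, since adding a constant to $H_0$ preserves the assumptions and multiplies $U(s)$ by a rapidly varying phase.

(3) **Crossings.** As in [Bo, Te], any null set of crossings is allowed, with no separate argument.

(4) **Rates.** Constant operators $X$ also give the rate noted after the theorem in [ASF]. Suppose that $\dot P$ is Lipschitz, that $\lambda$ is bounded, and that, as under (D1),
$$\|(H_g(r)-H_0(s))v\|\le c(|r-s|+g)\|(H_0(s)-i)v\|.$$
For $0<\epsilon\le1\le\tau$, let $\beta(\epsilon)=\sup_s\epsilon\|(H_0-\lambda-i\epsilon)^{-1}\dot PP\|$. Cut $[0,1]$ into $n=\lceil\tau^{1/2}\rceil$ equal intervals. On each, use the $X$ of (9) with $\chi=(H_0-\lambda-i\epsilon)^{-1}\eta$, evaluated at the left endpoint.

Then $\|X\|\le c/\epsilon$, and $\|K-[H_g,X]\|\le2\beta(\epsilon)+c(n^{-1}+g)/\epsilon$ on that interval. Integrating (7) and summing gives
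$$e(\tau,g)\le2\beta(\epsilon)+c(\tau^{-1/2}+g)/\epsilon.$$
If $\beta(\epsilon)=O(\epsilon^{\alpha/2})$ with $\alpha\le1$, the choice $\epsilon=\tau^{-1/4}$ shows that the left side of (5) is $O(g^{\alpha/12})$.

## 3 Resonances protected by a gap

In this section we treat Theorems 2.2 and 3.3 of [ASF]. In both, an auxiliary operator has an isolated eigenvalue, and [ASF] applies to it an adiabatic theorem with constants independent of the model parameter. We make the required regularity explicit. From here on, $\tau\ge1$, and $C$ denotes constants independent of $s$, $\tau$ and that parameter.

### 3.1 A Duhamel formula

Let $A(s)$ be closed operators with the following property.

- **(G)** $\lambda(s)$ is an isolated eigenvalue of $A(s)$, continuous in $s$, with $\operatorname{Im}\lambda\le0$. Its Riesz projection $P$ and reduced resolvent $S$ satisfy $AP=\lambda P$ and $(A-\lambda)S=1-P$. The norm derivatives $\dot P,\ddot P,\dot S$ exist, and $\lambda,P,\dot P,\ddot P,S,\dot S$ are uniformly bounded.

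Given $\phi(0)\in\operatorname{Ran}P(0)$ of norm $O(1)$, solve $\dot\phi=[\dot P,P]\phi$ and put $\chi=S\dot\phi$. Since $P\phi$ solves the same initial value problem, $P\phi=\phi$. It follows that
$$P\dot\phi=0,\qquad(A-\lambda)\phi=0,\qquad(A-\lambda)\chi=\dot\phi.\tag{10}$$
The vectors $\phi,\dot\phi,\ddot\phi,\chi,\dot\chi$ are $O(1)$. Put $z(s)=\exp(-i\tau\int_0^s\lambda)$, so that $|z|\le1$.

**Lemma 3.1.** *Let $T(s,r)$, $r\le s$, be a strongly continuous, uniformly bounded propagator, with $\partial_rT(s,r)=i\tau T(s,r)B(r)$ on the domain of $B(r)$. Suppose that $\phi(r)$ and $\chi(r)$ lie in this domain, and let $Z=B-A$. Then*
$$\|T(s,0)\phi(0)-z(s)\phi(s)\|\le C\sup_r\big(\tau^{-1}+\tau\|Z\phi\|+\|Z\chi\|\big).$$

*Proof.* By (10),
$$\partial_r\Big[z(r)T(s,r)\big(\phi+\tfrac i\tau\chi\big)(r)\Big]=z(r)T(s,r)\big(i\tau Z\phi-Z\chi+\tfrac i\tau\dot\chi\big)(r).$$
Apply the mean value inequality on $[0,s]$. $\Box$

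### 3.2 Shape resonances

Let $H(s)=-\Delta/2+\theta^2v(x/\theta,s)$ on $L^2(\mathbf R^d)$, where $\theta\ge1$ and $v$ is smooth in $x$ and bounded below. Let $U(s)$ be its unitary propagator. For fixed small $\epsilon$, a spatial cutoff splits $H=H_1+Z$. We assume:

- **(S1)** $H_1=-\Delta/2+\frac12x\cdot\Omega^2(s)x+w(x,s)$, with $\Omega^2\ge\Omega_0^2>0$ and $|w|\le c\epsilon$. The potential $Z$ vanishes for $|x|\le R:=\frac12(\epsilon\theta)^{1/3}$, and $|Z|\le C\theta^2(1+|x|)^m$.
- **(S2)** The eigenprojections $P^1,\dots,P^N$ of $H_1$ satisfy (G), uniformly in $\theta$.

Here (S1) is read off from (A1)–(A4) of [ASF]. We state (S2) separately because those assumptions by themselves allow levels of $H_1$ to cross.

**Theorem 3.2 (Shape resonances).** *Assume (S1) and (S2). Let $\tilde\rho(s)=\sum_{n=1}^Nc_nP^n(s)$ and $\tau_l=\exp(\Omega_0(\epsilon\theta)^{2/3}/128)$. Then, in trace norm,*
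$$\|U(s)\tilde\rho(0)U(s)^*-\tilde\rho(s)\|_1\le C(1/\tau+\tau/\tau_l).$$
*In particular, the probabilities of any reference subspace in the two states differ by at most this amount.*

*Proof.* Take $A=H_1$, $B=H$ and $P=P^n$. By Lemma A.1, the functions $\phi$ and $\chi$ remain $O(1)$ in $L^2$ after multiplication by $e^{\Omega_0|x|^2/16}$. On the support of $Z$ we have $\theta\le8|x|^3/\epsilon$, so
$$\|Z\phi\|+\|Z\chi\|\le Ce^{-\Omega_0R^2/32}=C/\tau_l.$$
This also places $\phi$ and $\chi$ in the domain of $H$, which is essentially selfadjoint on $C_0^\infty$.

Apply Lemma 3.1 to an orthonormal basis of $\operatorname{Ran}P^n(0)$. Its size is bounded uniformly in $\theta$, by min-max comparison with the oscillator. Since $[\dot P,P]$ is skew-adjoint, the transported vectors form an orthonormal basis of $\operatorname{Ran}P^n(s)$. As $|z|=1$, summing their projections gives the claim. $\Box$

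### 3.3 Spectrally deformed Hamiltonians

Let $U(s)$ be the unitary propagator of a dilatation-analytic Hamiltonian $H_g(s)$. Call a vector $f$ *analytic* if its orbit $f(\vartheta)$ under dilatations extends analytically to the strip of analyticity. Then $\langle f,h\rangle=\langle f(\bar\vartheta),h(\vartheta)\rangle$ for analytic $f,h$. Fix $\vartheta$ in the upper half of the strip. We assume, uniformly in small $g$:

- **(I1)** $A(s)=H_g(s,\vartheta)$ satisfies (G), with $P$ of rank one and $|\operatorname{Im}\lambda|\le1/\tau_l$.
- **(I2)** Its propagator $T$ is bounded, and $\langle f,U(s)h\rangle=\langle f(\bar\vartheta),T(s,0)h(\vartheta)\rangle$ for analytic $f,h$.
- **(I3)** The metastable states $\psi(s)$ are analytic unit vectors. The vectors $u=\psi(s,\vartheta)$ and $\tilde u=\psi(s,\bar\vartheta)$ are $O(1)$, while $(1-P)u$ and $(1-P^*)\tilde u$ are $O(g^N)$.

In [ASF], (I1) corresponds to (B1)–(B4) together with the differentiability of the resolvent in (C2). Assumption (I2) is (B6) together with the analytic continuation used in their proof. Assumption (I3) is what the expansion (B5) provides for their states $\psi_g^N$.

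**Theorem 3.3 (Isolated resonances).** *Assume (I1)–(I3), and let $\Pi$ be a dilatation-analytic orthogonal projection. Then*
$$\langle U(s)\psi(0),\Pi U(s)\psi(0)\rangle=\langle\psi(s),\Pi\psi(s)\rangle+O(\mu),\qquad\mu:=1/\tau+g^N\tau+\tau/\tau_l.$$

*Proof.* Since $\langle\tilde u,u\rangle=1$, (I3) gives
$$P=\frac{|Pu\rangle\langle P^*\tilde u|}{\langle\tilde u,Pu\rangle}=|u\rangle\langle\tilde u|+O(g^N).$$
Take $\phi(0)=P(0)u(0)$ and put $a=\langle\tilde u,\phi\rangle$. Then $\phi=au+O(g^N)$ and $a(0)=1+O(g^N)$.

Taylor's formula and $P\dot\phi=0$ give $\phi(s)=P(s)\phi(r)+O(|s-r|^2)$. Pairing with $\tilde u(s)$, we find
$$a(s)=\langle\psi(s),\psi(r)\rangle\,a(r)+O(|s-r|^2+g^N).$$
The overlap has modulus at most one, and $r,s$ can be exchanged. Hence $|a(s)|-|a(r)|=O(|s-r|^2+g^N)$. Summing over $\lceil\tau\rceil$ equal steps gives $|a(s)|=1+O(\mu)$.

Also $1-\tau/\tau_l\le|z|\le1$. Lemma 3.1 with $Z=0$ therefore gives $T(s,0)u(0)=\omega u(s)+O(\mu)$ for some $\omega$ of modulus one.

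Put $\xi=U(s)\psi(0)-\omega\psi(s)$. By (I2), $\langle f,\xi\rangle=O(\mu)$ for $f=\psi(s)$ and for $f=\Pi\psi(s)$. Unitarity gives $\|\xi\|^2=-2\operatorname{Re}\langle\omega\psi(s),\xi\rangle=O(\mu)$. The difference to be estimated is
$$2\operatorname{Re}\langle\omega\Pi\psi(s),\xi\rangle+\langle\xi,\Pi\xi\rangle=O(\mu).\qquad\Box$$

*Remark.* The computation in [ASF] also involves the forward propagator at $\bar\vartheta$, which (B6) does not bound. The use of unitarity in the last step avoids it.

## 4 Appendix

**Continuity in (E1) from assumption (D1) of [ASF].** Let $R(s)=(i-H_g(s))^{-1}$. Assumption (D1), with its bounds understood uniformly in $s$, says that $\dot R=RB$ with $\|B\|\le L$.

Fix $s$ and $w\in\mathcal D$, and put $y(r)=R(r)^*(-i-H_g(s))w$. Then $y(s)=w$ and $\dot y=B^*y$. Gronwall's inequality gives $\|y(r)-w\|\le Le^L|r-s|\,\|w\|$. For $v\in\mathcal D$,
$$\langle w,(H_g(s)-H_g(r))v\rangle=\langle w-y(r),(i-H_g(r))v\rangle,$$
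and therefore
$$\|(H_g(s)-H_g(r))v\|\le Le^L|s-r|\,\|(i-H_g(r))v\|.$$
Using two values of $g$ shows that $H_0(s)v$ and $V(s)v$ are continuous. $\Box$

**Lemma A.1 (Gaussian decay, for Section 3.2).** *Under (S1) and (S2), the functions $e^{\Omega_0|x|^2/16}\phi$ and $e^{\Omega_0|x|^2/16}\chi$ are $O(1)$ in $L^2$.*

*Proof.* We use Agmon's method [Ag]. Let $V_1$ be the potential of $H_1$, and let $F=\min(\alpha|x|^2,k)$ with $0<\alpha\le\Omega_0/4$. For $f$ in the domain of $H_1$, integration by parts gives
$$\operatorname{Re}\langle e^{2F}f,(H_1-\lambda)f\rangle\ge\int\big(V_1-\lambda-\tfrac12|\nabla F|^2\big)e^{2F}|f|^2\ge\|e^Ff\|^2-C\|f\|^2.$$
The last step holds because the bracket is at least $\frac38\Omega_0^2|x|^2-C$. Applying Cauchy–Schwarz and letting $k\to\infty$, we get
$$\|e^{\alpha|x|^2}f\|\le\|e^{\alpha|x|^2}(H_1-\lambda)f\|+C\|f\|.\tag{11}$$
With $f=\phi$ and $\alpha=\Omega_0/4$, this proves the claim for $\phi$.

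Since $\ddot\phi=O(1)$, a difference quotient with step $h=\frac12e^{-\Omega_0\rho^2/8}$ now gives
$$\|1_{|x|>\rho}\,\dot\phi\|\le C\big(h^{-1}e^{-\Omega_0\rho^2/4}+h\big)\le Ce^{-\Omega_0\rho^2/8}.$$
Summing over unit shells bounds $\|e^{\Omega_0|x|^2/16}\dot\phi\|$. The claim for $\chi$ follows from (10) and (11). $\Box$
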